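\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\KK{{\mathbb K}}
\newcommand\GG{{\mathbb G}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
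\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{On the Rationality of Symplectic Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Shephard--Todd and Chevalley, the quotient of a vector space by a complex reflection group is an affine space. We study the birational form of this statement for quaternionic reflection groups. We prove that $\CC^4/G$ is rational for every finite subgroup $G$ of $\Sp_4(\CC)$. The essential cases are the double covers of $A_6$ and $S_6$, which are exceptional quaternionic reflection groups of rank 2. In arbitrary rank, we deduce that the quotient by an irreducible quaternionic reflection group is rational, with at most seven exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

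For a finite group $G\leq\GL(V)$, Noether's problem asks whether the variety $V/G$ is rational. Over $\CC$ this is false in general, by Saltman \cite{Sal84}. It is true for complex reflection groups, where $V/G$ is an affine space, and it is true for $\dim V\leq 3$ by Castelnuovo's theorem. Dimension 4 was studied group by group by Prokhorov \cite{Pro10}, who settled many cases and left several primitive groups open; see also \cite{Kar12}.

Quaternionic reflection groups were classified by Cohen \cite{Coh80}. As complex linear groups they lie in $\Sp(V)$, and $V/G$ is a symplectic quotient singularity. Steinberg's theorem holds for them \cite{BST23}, and R\"ohrle and Schmitt have determined their parabolic subgroups and the normalizers of these, with a view to the birational geometry of $V/G$ \cite{RS26}. As $V/G$ is singular, the Shephard--Todd--Chevalley theorem can only extend birationally. Our main result is the following.

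\begin{theorem}\label{thm:main}
Let $V$ be a complex symplectic vector space of dimension 4 and let $G\leq\Sp(V)$ be a finite group. Then $\PP(V)/G$ and $V/G$ are rational.
\end{theorem}

In particular, $\PP^3/A_6$ and $\PP^3/S_6$ are rational. These quotients come from Cohen's groups $W(O_2)=2.A_6\cong\SL_2(\mathbb F_9)$ and $W(O_3)=2.S_6$, and to our knowledge their rationality was open. Scavia \cite{Sca26} recently treated Noether's problem for $A_6$ and $A_7$ by proving that $Q/A_6$ is rational, where $Q$ is the invariant quadric threefold; see also \cite{Alt26} for alternating groups. Our $\PP^3$ is the variety of lines on $Q$. The proof below does not use these results.

The theorem follows from Lemma~\ref{lem:class} and Propositions~\ref{prop:planes}, \ref{prop:monomial} and \ref{prop:final}. It has two consequences.

\begin{cor}\label{cor:quat}
Let $G\leq\Sp(V)$ be a quaternionic reflection group, none of whose irreducible factors is one of
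\[W(Q),\ W(R),\ W(S_1),\ W(S_2),\ W(S_3),\ W(T),\ W(U).\]
Then $V/G$ is rational.
\end{cor}

We do not know the answer for these seven groups.

\begin{cor}\label{cor:noether}
The field of invariants of the complex regular representation is rational for each of the double covers $2.A_6$, $2.S_6$ and $2.A_7$.
\end{cor}

\begin{remark}
We outline the proof for $G=2.A_6$. The $\QQ$-factorial terminalization of $V/G$ has one exceptional divisor $E$. We show that every non-zero homogeneous invariant $\psi$ satisfies
\[\deg\psi\geq 16\ord_E\psi .\]
A count based on the normalizer of a minimal parabolic subgroup gives an invariant $\varphi$ of degree 32 for which equality holds, and an invariant $f$ of degree 18 that vanishes on $E$. The inequality forces the Hamiltonian vector field of $f/\sqrt\varphi$ to be locally finite. This makes $\PP^3/A_6$ birational to a conic bundle, and the symplectic volume form bounds the discriminant of that bundle. No computer calculations are needed.
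\end{remark}

Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:imprim} we prove a rationality criterion for groups that normalize a torus and treat the imprimitive groups. In Section~\ref{sec:term} we construct the terminalization as a moduli space and obtain a method for bounding degrees. The remaining groups are treated in Section~\ref{sec:prim}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Except in Section~\ref{sec:higher}, $(V,\omega)$ is a symplectic vector space of dimension 4. A \emph{reflection} is an element of $\Sp(V)$ of finite order whose fixed space has codimension 2. We call this space its \emph{mirror}. The mirrors of a finite group are symplectic planes, and two distinct mirrors meet only in $0$.

\subsection{Fields of invariants}
The variety $V/G$ is birational to $\PP(V)/G\times\mathbb A^1$. It therefore suffices to study $\PP(V)/G$, and we may assume $-1\in G$.

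We use two standard facts. By Castelnuovo's theorem, a subfield of $\CC(V)$ of transcendence degree 2 over $\CC$ is rational. By Hilbert's Theorem 90, if a finite group acts faithfully on a field and semilinearly on a vector space over it, then that space has an invariant basis.

\begin{lemma}\label{lem:conic}
Let a finite group $\Gamma$ act on a rational function field $\tilde\KK(t)$, preserving $\tilde\KK$. Then $\tilde\KK(t)^\Gamma$ is the function field of a conic over $\KK=\tilde\KK^\Gamma$. If $\Gamma$ preserves a $\tilde\KK$-rational place, then $\tilde\KK(t)^\Gamma$ is rational over $\KK$.
\end{lemma}
\begin{proof}
The field $\KK$ is algebraically closed in $\tilde\KK(t)^\Gamma$, and the genus is 0 by L\"uroth's theorem. An invariant rational place lies over a place with residue field $\KK$.
\end{proof}

\subsection{The finite subgroups of $\Sp_4(\CC)$}
Let $G\leq\Sp(V)$ be finite with $-1\in G$. We regard $\bar G=G/\{\pm1\}$ as a subgroup of $\SO_5(\mathbb R)$, acting on a real form of the primitive part of $\Lambda^2V$. We embed $S_6$ in $\SO_5(\mathbb R)$ by its reflection representation tensored with the sign. Throughout, $A_5\leq S_5$ denote \emph{transitive} subgroups of $S_6$.

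\begin{lemma}\label{lem:class}
Up to conjugacy, one of the following holds.
\begin{enumerate}
\item\label{cl:1} The group $G$ permutes the summands of a decomposition $V=V_1\oplus V_2$ into planes.
\item\label{cl:2} The group $\bar G$ consists of signed permutation matrices and contains the group $2^4$ of diagonal ones of determinant 1.
\item\label{cl:3} The group $\bar G$ is one of $A_5$, $S_5$, $A_6$, $S_6$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\bar G$ preserves a line or a plane in $\mathbb R^5$, then $G$ preserves up to sign an endomorphism of $V$ with two eigenspaces of dimension 2. This gives \ref{cl:1}. Otherwise $\CC^5$ is irreducible. If it is primitive, then Brauer's list of primitive groups of degree 5 \cite{Bra67} gives \ref{cl:3}, as the other groups in that list are not orthogonal.

Suppose that $\bar G$ permutes five lines transitively. If its diagonal subgroup is trivial, then $\bar G$ embeds in a symmetric group on five letters, and we obtain \ref{cl:3}. Otherwise the diagonal subgroup acts on the lines by five distinct characters. The quadratic form then pairs the lines by an equivariant involution, which must be trivial. So $\bar G$ consists of signed permutation matrices. A 5-cycle acts irreducibly on $2^4$, which gives \ref{cl:2}.
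\end{proof}

\subsection{Conic bundles}
Every conic over the function field of a projective surface $S_0$ is the generic fibre of a standard conic bundle $Z\to S$, where $S$ is smooth and $S\to S_0$ is a birational morphism \cite{Sar82}. The discriminant $\Delta\subset S$ has normal crossings. Its components are the curves along which the Brauer class of the conic has non-zero residue. We use the sufficiency part of Shokurov's criterion; see \cite[Sect.~1, Props.~5.6 and 8.6, Thm.~9.1]{Pro18}.

\begin{theorem}\label{thm:conic}
Let $Z\to S$ be a standard conic bundle over a rational surface. If $|2K_S+\Delta|=\emptyset$ and the Griffiths component of the intermediate Jacobian of $Z$ is trivial, then $Z$ is rational.
\end{theorem}

The Griffiths component is a birational invariant \cite{CG72}. By the next lemma, it is trivial for every smooth projective model of $\PP(V)/G$.

\begin{lemma}\label{lem:b3}
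For every finite $G\leq\Sp(V)$, the variety $\PP(V)/G$ has a smooth projective model with $b_3=0$.
\end{lemma}
\begin{proof}
The variety $(V\setminus0)/G$ has only transversal Kleinian singularities. Let $X^\circ$ be its minimal resolution. The group $\GG=\CC^\times/\{\pm1\}$ acts on $X^\circ$ with finite stabilizers, and $\omega$ is a symplectic form of weight 1 on $X^\circ$. The quotient $Z=X^\circ/\GG$ is a projective model of $\PP(V)/G$ with cyclic quotient singularities.

The variety $Z$ is a disjoint union of finite quotients of two kinds of varieties. The first is the complement of the mirrors in $\PP(V)$. The others are Zariski locally trivial bundles over the projectivized mirrors, with trees of rational curves as fibres. So the Hodge--Deligne polynomial $e(Z;u,v)$ is a polynomial in $uv$.

For $n>1$, the fixed locus of $\mu_n\leq\GG$ in $X^\circ$ is isotropic, and $\mu_n$ acts by scalars on the normal bundle of any component of dimension 2. Hence $Z$ is singular only at points and along curves of generic transversal type $\frac1n(1,1)$. These curves are rational. Indeed, such a curve is the image of an eigenline in $\PP(V)$, or it lies over a mirror. An element of $G$ that acts on a mirror as a scalar acts there as $\pm1$. So in the second case the curve lies in a single fibre of $Z\to\PP(V)/G$.

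Let $Z'\to Z$ be the functorial resolution \cite[Thm.~3.36]{Kol07}. In a chart $\CC^3/\mu_n$ it is equivariant for the diagonal torus, so all its fibres are finite unions of tori. At a general point of a singular curve it is equivariant for translations and for $\GL_2(\CC)$. There it is thus the blow-up of the curve, with fibre $\PP^1$. It follows that $e(Z';u,v)$ is a polynomial in $uv$, so $b_3(Z')=0$.
\end{proof}

\section{Imprimitive groups}\label{sec:imprim}

\subsection{Groups normalizing a torus}
The following criterion is used twice, once for $V$ itself and once for a singular cone.

\begin{prop}\label{prop:torus}
Let $U$ be a normal affine fourfold. Let $T$ be a 2-dimensional torus of automorphisms of $U$, normalized by a finite group $\Gamma$ of automorphisms. Let $\GG\leq T$ be a 1-dimensional subtorus that commutes with $\Gamma$ and defines a non-negative grading of $\CC[U]$. Assume the following.
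\begin{enumerate}
\item The smooth locus of $U$ carries a nowhere vanishing $T$-semi-invariant 4-form $\Omega$ of degree $d$.
\item A $T\Gamma$-stable open set $U^\circ$ has a good geometric quotient $U^\circ/T$, which is a quasi-projective surface.
\item A non-zero homogeneous function $h\in\CC[U]$ of degree less than $d$ vanishes on every divisor contained in $U\setminus U^\circ$.
\item We have $\CC(U)^{\GG\Gamma}\cong\CC(\PP(V))^G$ for some finite $G\leq\Sp(V)$.
\end{enumerate}
Then $\PP(V)/G$ is rational.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:conic}, $\CC(U)^{\GG\Gamma}$ is the function field of a conic over the rational field $\CC(U)^{T\Gamma}$. Choose a standard model whose base $S$ dominates a compactification of $S^\circ=U^\circ/T\Gamma$. By Theorem~\ref{thm:conic} and Lemma~\ref{lem:b3}, it suffices to show that $|2K_S+\Delta|$ is empty.

Suppose that $\eta$ is a non-zero section of $2K_S+\Delta$. Let $q\colon U\dashrightarrow S$ be the quotient map. Let $\beta$ be the contraction of $\Omega$ with a basis $\xi_1,\xi_2$ of $\operatorname{Lie}T$. Both $q^*\eta$ and $\beta^{\otimes 2}$ are rational sections of the square of the line of 2-forms annihilated by $\xi_1$ and $\xi_2$. So
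\[q^*\eta=g\,\beta^{\otimes2}\]
for a non-zero $T$-semi-invariant rational function $g$ of degree $-2d$. We show that $gh^2$ is regular. Since its degree is negative, this is a contradiction.

Let $D$ be a $T$-stable prime divisor. At a general point of $D$, the fields $\xi_1,\xi_2$ are linearly independent in the logarithmic tangent space. Indeed, a combination that vanishes there fixes the point and acts trivially on its tangent space, so it is zero by semisimplicity. Hence $\beta$ vanishes to order exactly 1 along $D$ as a section of $\Omega^2(\log D)$. Since $\eta$ is a logarithmic pluriform, $q^*\eta$ has no pole as a logarithmic pluriform. Thus $\ord_Dg\geq-2$, which suffices if $D$ misses $U^\circ$.

Suppose that $D$ meets $U^\circ$. Then $D$ lies over a curve $C$ of $S^\circ$, which is also a curve of $S$. Choose local coordinates $t,u$ with $C=\{t=0\}$ and put $e=\ord_Dt$. The form $\eta$ is a regular multiple of $t^\varepsilon(dt/t\wedge du)^{\otimes2}$, where $\varepsilon=1$ if $C\subset\Delta$ and $\varepsilon=2$ otherwise. So $\ord_Dg\geq\varepsilon e-2$.

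It remains to show that $e$ is even if $C\subset\Delta$. Every fibre of $U^\circ/\GG\Gamma\to S^\circ$ is the image of one $T$-orbit, hence irreducible. So the image $D'$ of $D$ in $U^\circ/\GG\Gamma$ is a divisor, and $\CC(C)$ is algebraically closed in $\CC(D')$. The residue along $C$ of the Brauer class of the conic therefore stays non-zero in $H^1(\CC(D'),\mathbb Z/2)$. The class itself vanishes in the function field of the conic. Taking its residue along $D'$ shows that $\ord_{D'}t$ is even. This number divides $e$.
\end{proof}

Rationality for imprimitive groups in dimension 4 was studied in \cite{Pro10}. The case we need follows at once from the criterion.

\begin{prop}\label{prop:planes}
In case \ref{cl:1} of Lemma~\ref{lem:class}, the variety $\PP(V)/G$ is rational.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:torus} with $U=V$, $\Gamma=G$, the torus $T$ scaling the two planes, $U^\circ=(V_1\setminus0)\times(V_2\setminus0)$ and $h=1$.
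\end{proof}

\subsection{Imprimitive groups of higher rank}\label{sec:higher}
Let $K\leq\SL_2(\CC)$ be finite and let $[K,K]\leq H\leq K$. The group $G_n(K,H)$ consists of the elements of $K\wr S_n$ whose $n$ entries have product in $H$. It acts on $V=(\CC^2)^n$. The pairs $(K,H)$ are listed in \cite[Sect.~3]{RS26}, whose notation $\mathsf C_d$ and $\mathsf D_d$ for cyclic and binary dihedral groups we use.

\begin{prop}\label{prop:higher}
The variety $V/G$ is rational if $G$ is a complex reflection group acting on $V=\mathfrak h\oplus\mathfrak h^*$, or if $G=G_n(K,H)$ with $n\geq2$.
\end{prop}
\begin{proof}
In the first case, $\CC(V)^G$ is rational over the rational field $\CC(\mathfrak h)^G$ by Theorem 90. This covers $G_n(K,H)$ for cyclic $K$. Assume that $K$ is not cyclic.

If $-1\notin H$, then $(K,H)=(\mathsf D_d,\mathsf C_d)$ with $d$ odd. The field $\CC(x,y)^H$ is generated by $x^d/(xy)^{(d-1)/2}$ and $y^d/(xy)^{(d-1)/2}$. A generator of $K/H$ acts linearly on these with eigenvalues $\pm i$. So $V/G$ is birational to the quotient by $G_n(\mathsf C_4,1)$.

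If $-1\in H$, then $\CC(x,y)^H=\CC(t,w)$, where $t$ is a coordinate on $\PP^1/H$ and $w$ is $K$-invariant. The group $G/H^n$ acts faithfully on $\CC(t_1,\dots,t_n)$ and permutes the $w_i$. By Theorem 90 it suffices to treat $\CC(t_1,\dots,t_n)^G$. This is an abelian extension of the function field of $\operatorname{Sym}^n(\PP^1/K)=\PP^n$, generated by the products $\prod_iu(t_i)$ for the semi-invariants $u$ of $K/H$. The cover $\PP^1/H\to\PP^1/K$ has at most three branch points. So we may take these generators to be roots of monomials in the linear forms on $\PP^n$ given by evaluation at the branch points. As $n\geq2$, the forms are linearly independent. The extension is therefore the function field of a torus.
\end{proof}

\section{The terminalizations for $W(O_1)$ and $W(O_2)$}\label{sec:term}

\begin{notation}\label{not:G0}
Let $G_0$ be $W(O_1)=2.A_5$ or $W(O_2)=2.A_6$, and put $X=V/G_0$. The group $G_0$ is perfect. Its reflections form one conjugacy class $\mathcal S$, containing the lift $s$ of order 3 of $(123)(456)$. Every non-trivial proper parabolic subgroup is conjugate to $P=\langle s\rangle$. Put $a=|C_{G_0}(s)|/3$, so that $a=2$ or $a=6$, respectively. For a representation $N$ of $G_0$, put $\theta(N)=\tr_N(s)$.

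Choose coordinates $x,y,z,w$ on which $s$ acts by $\zeta_3,\zeta_3^{-1},1,1$. For an invariant $\psi\neq0$, let $\ord\psi$ be the minimum of $(i+2j)/3$ over the monomials $x^iy^jz^pw^q$ of $\psi$.
\end{notation}

The minimal resolution $X^\circ$ of $X\setminus0$ has a single exceptional divisor $E$, because $s$ is conjugate to $s^{-1}$. The function $\ord$ is the order of vanishing along $E$. In particular, it is preserved by the normalizer of $G_0$.

\subsection{Constellations}
Let $M$ be the regular representation of $G_0$ and identify $V$ with $V^*$. A \emph{constellation} \cite{CI04} is an equivariant linear map $\rho\colon V\to\End(M)$ whose values commute. A point $v\in V$ defines a constellation $\rho_v$: regard $M$ as the functions on $G_0$, and let a linear form $\ell$ act as multiplication by $g\mapsto\ell(gv)$.

The group $\mathcal G=\operatorname{Aut}_{G_0}(M)=\prod_\chi\GL_{\chi(1)}(\CC)$ acts on constellations. Let $\mathcal R$ be the closure of the union of the orbits of the $\rho_v$. A \emph{semi-invariant of weight $k$} is a function $p\in\CC[\mathcal R]$ with
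\[p(\gamma\cdot\rho)=\prod_\chi\det(\gamma_\chi)^{-k\theta(\chi)}\,p(\rho)\qquad(\gamma\in\mathcal G).\]
It is determined by the polynomial $v\mapsto p(\rho_v)$, which is invariant because $G_0$ is perfect. These polynomials form a homogeneous ideal $J_k\subseteq\CC[X]$, and $J_0=\CC[X]$. So the GIT quotient $\mathcal M=\operatorname{Proj}\bigoplus_kJ_k$ is projective over $X$. By \cite{Kin94}, a constellation is semistable if and only if $\theta(N)\leq0$ for all its submodules $N$. It is stable if the inequality is strict for $0\neq N\neq M$.

\subsection{Quaternionic rotation}
Choose an invariant Hermitian metric on $V$ and an equivariant antiunitary map $J$ with $J^2=-1$ and $\omega(u,v)=\langle Ju,v\rangle$. We use orthonormal bases with $e_2=Je_1$ and $e_4=Je_3$, and write $\rho_i=\rho(e_i)$. Fix an invariant metric on $M$, and put
\[\rho^\sharp(v)=\rho(Jv)^\dagger,\qquad\mu(\rho)=\sum_i[\rho_i^\dagger,\rho_i],\qquad c=\sum_{r\in\mathcal S}r.\]
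For $r\in\mathcal S$, let $\omega_r$ be the form that equals $\omega$ on $(1-r)V$ and has the mirror of $r$ as its kernel. The symplectic reflection algebra $\mathsf H$ of \cite{EG02} is generated by $V$ and $G_0$, with the usual equivariance relations and
\begin{equation}\label{eq:sra}
[u,v]=\kappa(u,v):=\sum_{r\in\mathcal S}\omega_r(u,v)\,r .
\end{equation}
Let $e$ be the averaging idempotent of $G_0$. By \cite{EG02}, the algebra $e\mathsf He$ is commutative and finitely generated, of Krull dimension 4.

The next lemma adapts the quaternionic rotation of Griffeth \cite{Gri26}, who passes in the opposite direction for symmetric groups.

\begin{lemma}\label{lem:rot}
Let $\rho$ be a constellation with $\mu(\rho)=c$. Then $\sigma=\rho+\rho^\sharp$ makes $M$ an $\mathsf H$-module. If $\rho$ is simple, then so is $\sigma$.
\end{lemma}
\begin{proof}
Put $m(u,v)=[\sigma(u),\sigma(v)]=[\rho(u),\rho^\sharp(v)]+[\rho^\sharp(u),\rho(v)]$ and $m_{ij}=m(e_i,e_j)$. Then
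\[m_{12}=[\rho_1^\dagger,\rho_1]+[\rho_2^\dagger,\rho_2],\quad m_{34}=[\rho_3^\dagger,\rho_3]+[\rho_4^\dagger,\rho_4],\quad m_{24}=m_{13}^\dagger,\quad m_{23}=-m_{14}^\dagger.\]
The Jacobi identity for the $\sigma(e_i)$ gives $\tr(m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23})=0$. With the norm $\|m\|^2=\sum_{i<j}\tr(m_{ij}^\dagger m_{ij})$ we obtain
\[\|m\|^2=\tr\big((m_{12}+m_{34})^2\big)=\tr(c^2)=|\mathcal S||G_0|.\]
Since $M$ is the regular representation, also $\|\kappa\|^2=|\mathcal S||G_0|$. For $r\in\mathcal S$, choose the basis so that $r$ fixes $e_3$ and $e_4$. Then $r$ commutes with $\rho_3$ and $\rho_4$, so $\tr(r^{-1}m_{34})=0$. Hence
\[\langle\omega_r\otimes r,m\rangle=\tr(r^{-1}m_{12})=\tr(r^{-1}c)=|G_0|.\]
Summing over $r$ gives $\langle\kappa,m\rangle=|\mathcal S||G_0|$. So $\|m-\kappa\|=0$, which is \eqref{eq:sra}.

We have $\sigma^\sharp=\rho^\sharp-\rho$, and expanding gives $\mu(\sigma)=0$. Let $N$ be a submodule for $\sigma$. Taking the trace of $\mu(\sigma)$ against the orthogonal projection to $N$ shows that the $\sigma(e_i)^\dagger$ preserve $N$. So $\rho=(\sigma-\sigma^\sharp)/2$ preserves $N$.
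\end{proof}

\begin{lemma}\label{lem:fibres}
Every fibre of $\mathcal M\to X$ has dimension at most 2.
\end{lemma}
\begin{proof}
Let $\mathcal U\leq\mathcal G$ be the unitary subgroup and put $\mathcal K=\{\rho\in\mathcal R\mid\mu(\rho)=c\}$. The map $\mu$ is the moment map for $\mathcal U$, and $\tr_N(c)=|\mathcal S|\theta(N)$ for every representation $N$. By the Kempf--Ness theorem \cite[Sect.~6]{Kin94}, $\mathcal M$ is homeomorphic to $\mathcal K/\mathcal U$.

Let $\mathcal N$ be the closure in $\Hom_{G_0}(V,\End M)$ of the set of simple $\mathsf H$-module structures. A simple module $M$ with $eM\neq0$ is determined by the $e\mathsf He$-module $eM$, which here has dimension 1. So a dense open subset of the affine variety $\mathcal N/\!/\mathcal G$ maps injectively to $\Spec e\mathsf He$. Thus $\dim\mathcal N/\!/\mathcal G\leq4$, and $H^6(\mathcal N/\!/\mathcal G,\QQ)=0$.

Simple constellations are dense in $\mathcal K$. By Lemma~\ref{lem:rot}, rotation therefore defines a continuous map $\Phi\colon\mathcal M\to\mathcal N/\!/\mathcal G$. In $\mathsf H$ we have $c=[e_1,e_2]+[e_3,e_4]$, so $\theta$ vanishes on every finite-dimensional $\mathsf H$-module. Hence the character $\prod_\chi\det(\gamma_\chi)^{-\theta(\chi)}$ is trivial on the automorphism group of every semisimple module in $\mathcal N$. By Kempf's descent lemma \cite[Thm.~2.3]{DN89}, it defines a line bundle $\mathcal L$ on $\mathcal N/\!/\mathcal G$.

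For sufficiently divisible $k$, the bundle $\Phi^*\mathcal L^k$ is topologically isomorphic to the ample bundle $\cO_{\mathcal M}(k)$, since both descend from the same $\mathcal U$-equivariant bundle on $\mathcal K$. So $c_1(\cO_{\mathcal M}(k))^3=0$, and $\mathcal M$ contains no projective threefold.
\end{proof}

\begin{prop}\label{prop:Y}
Let $Y$ be the normalization of $\mathcal M$.
\begin{enumerate}
\item The part of $Y$ over $X\setminus0$ is $X^\circ$, and its complement has codimension at least 2.
\item For sufficiently divisible $k$ we have $J_k\cO_Y=\cO_Y(-akE)$. In particular, $-E$ is ample.
\item The variety $Y$ has isolated singularities, and $\omega$ is symplectic on its smooth locus.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \cite{IN96}, $X^\circ$ parametrizes the $G_0$-clusters in $V\setminus0$ that are limits of free orbits. A cluster supported on the mirrors is induced from a $P$-cluster. Its proper submodules are induced from sums of non-trivial characters of $P$, and each such character contributes $-a$ to $\theta$. So all these clusters are stable. They define a proper, injective, birational map from $X^\circ$ to the part of $\mathcal M$ over $X\setminus0$, which is therefore the normalization. Now apply Lemma~\ref{lem:fibres}.

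(ii) Let $\mathcal P_\chi$ be the bundle of multiplicity spaces of $\chi$ in the universal cluster. It is generated by polynomial covariants. The restriction $\chi|_P$ contains each non-trivial character $(\chi(1)-\theta(\chi))/3$ times. Polynomials transforming by these two characters have minimal orders $1/3$ and $2/3$. So $\det\mathcal P_\chi=\cO(-\frac13(\chi(1)-\theta(\chi))E)$ inside $\CC(X)$. The semi-invariants of weight $k$ generate $\bigotimes_\chi(\det\mathcal P_\chi)^{-k\theta(\chi)}$. Since $\sum_\chi\theta(\chi)\chi(1)=0$ and $\sum_\chi\theta(\chi)^2=3a$, this sheaf is $\cO(-akE)$. The equality extends from $X^\circ$ to $Y$ by (i), as $J_k\cO_Y$ is invertible.

(iii) By (i), $\omega$ extends to a symplectic form on the smooth locus, and $Y\to X$ is crepant. The crepant divisors over $X$ correspond to the conjugacy classes of age 1 \cite{IR96}, that is, to the classes of reflections. So $E$ is the only one, and $Y$ is terminal. A terminal symplectic variety is smooth in codimension 3 \cite{Nam01}.
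\end{proof}

\subsection{A bound for the degrees of invariants}
Call an irreducible representation of $G_0$ \emph{even} or \emph{odd} according to the sign by which $-1$ acts. Both the even and the odd part of $M$ have $\theta=0$.

\begin{defn}
An \emph{admissible filtration} of a constellation is a sequence of $G_0$-submodules $F_j\subseteq M$, $j\geq0$, such that $F_j$ has the parity of $j$,
\[F_j\subseteq F_{j+2},\qquad V\cdot F_j\subseteq F_{j+1},\]
and $F_j\oplus F_{j+1}=M$ for large $j$.
\end{defn}

\begin{prop}\label{prop:bound}
Suppose that $\rho_v$ has an admissible filtration with $\sum_j\theta(F_j)\geq b$ for general $v\in V$. Then every non-zero homogeneous $\psi\in\CC[X]$ satisfies $\deg\psi\geq(2b/a)\ord\psi$.
\end{prop}
\begin{proof}
Choose invariant complements $M_j$ to $F_{j-2}$ in $F_j$, and let $\gamma(t)\in\mathcal G$ act on $M_j$ by $t^{-j}$. Then $\gamma(t)\cdot\rho_{tv}$ has a limit as $t\to0$. We have $\sum_jj\theta(M_j)=-2\sum_j\theta(F_j)$. For a semi-invariant $p$ of weight $k$, it follows that $t^{-2kb}p(\rho_{tv})$ is regular at $t=0$. So all elements of $J_k$ vanish to order at least $2kb$ at $0\in V$.

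Put $m=\ord\psi$. By Proposition~\ref{prop:Y}, $\psi^{ak}$ lies in the integral closure of $J_k^m$ for sufficiently divisible $k$. The order of vanishing at $0$ is a valuation, so $ak\deg\psi\geq2kbm$.
\end{proof}

\section{The remaining groups}\label{sec:prim}

\subsection{Signed permutation groups}

\begin{prop}\label{prop:monomial}
In case \ref{cl:2} of Lemma~\ref{lem:class}, the variety $\PP(V)/G$ is rational.
\end{prop}
\begin{proof}
The space $\PP(V)$ parametrizes the isotropic planes in $\CC^5$. Such a plane is given by five linear forms $\ell_i$ on $\CC^2$ with $\sum\ell_i^2=0$, up to $\GL_2(\CC)$. Up to sign changes, a general plane is determined by the five points $\ell_i=0$ of $\PP^1$ and a line in the 2-dimensional kernel of $\bigoplus_i\CC\ell_i^2\to\operatorname{Sym}^2(\CC^2)^*$. After a twist by the determinant, these kernels descend to a vector bundle on $M_{0,5}$ that is equivariant for permutations of the points. So $\PP(V)/2^4$ is birational to its projectivization. The group $\bar G/2^4$ acts faithfully on the surface $M_{0,5}$. We conclude by Theorem 90 and Castelnuovo's theorem.
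\end{proof}

\subsection{Two filtrations}
We return to Notation~\ref{not:G0}. All multiplicities below are inner products of the characters in Tables~\ref{tab:a6} and \ref{tab:a5}. The characters of $S^j=\operatorname{Sym}^jV$ are the coefficients of $1/\det(1-tg)$.

\begin{table}[ht]
\caption{Characters of $2.A_6$. Each column gives the order of a lift $g$ and the number of elements of $A_6$ it accounts for. Irrational values are replaced by their Galois averages. The first block of characters is even and the second is odd.}\label{tab:a6}
\def\arraystretch{1.25}
\begin{tabular}{c|cccccc}
order & 1 & 4 & 3 ($g=s$) & 3 & 8 & 5\\
number & 1&45&40&40&90&144\\
$1/\det(1-tg)$ & $\frac1{(1-t)^4}$ & $\frac1{(1+t^2)^2}$ & $\frac1{(1-t)(1-t^3)}$ & $\frac{(1-t)^2}{(1-t^3)^2}$ & $\frac1{1+t^4}$ & $\frac{1-t}{1-t^5}$\\[2pt]\hline
$1$&1&1&1&1&1&1\\
$5a$&5&1&2&$-1$&$-1$&0\\
$5b$&5&1&$-1$&2&$-1$&0\\
$8a,8b$&8&0&$-1$&$-1$&0&$1/2$\\
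$9$&9&1&0&0&1&$-1$\\
$10$&10&$-2$&1&1&0&0\\\hline
$V$&4&0&1&$-2$&0&$-1$\\
$V'$&4&0&$-2$&1&0&$-1$\\
$8c,8d$&8&0&$-1$&$-1$&0&$1/2$\\
$10c,10d$&10&0&1&1&0&0
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Characters of $2.A_5$, with the conventions of Table~\ref{tab:a6} and with rows and columns interchanged.}\label{tab:a5}
\def\arraystretch{1.25}
\begin{tabular}{cc|cccc|ccc}
order & number & $1$ & $3a,3b$ & $4$ & $5$ & $2a,2b$ & $V$ & $6$\\\hline
1&1&1&3&4&5&2&4&6\\
4&15&1&$-1$&0&1&0&0&0\\
3 ($g=s$)&20&1&0&1&$-1$&$-1$&1&0\\
5&24&1&$1/2$&$-1$&0&$-1/2$&$-1$&1
\end{tabular}
\end{table}

\begin{notation}
Fix a general $v\in V$ and identify $M$ with the functions on $G_0v$. Let $R_j\subseteq M$ be the image of $S^j\oplus S^{j-2}\oplus\cdots$. For a representation $N$, we write $N[\chi_1,\dots,\chi_l]$ for the sum of the indicated isotypic components. Evaluation at $v$ identifies $\Hom_{G_0}(\chi,M)$ with $\chi^*$. Since $v$ is general, every constituent of $S^j$ occurs in $R_j$.
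\end{notation}

\begin{prop}\label{prop:11}
For $G_0=2.A_5$, every non-zero homogeneous invariant satisfies $\deg\psi\geq11\ord\psi$.
\end{prop}
\begin{proof}
We have $S^2=3a\oplus3b\oplus4$ and $S^3=V^{\oplus2}\oplus6^{\oplus2}$. The space $S^4$ contains $1$ twice and $5$ three times, and $S^5$ contains each of $2a$, $2b$ once. Moreover $V\otimes4=V\oplus6^{\oplus2}$. So an admissible filtration is given by $F_j=R_j$ for $j\leq3$,
\[F_4=R_4+M[4],\qquad F_5=R_5+M[V,6],\]
and the full even or odd part of $M$ for $j\geq6$.

The multiplicity of $V$ in $R_3$ is 3. To see this, let $q_1,q_2$ be linearly independent quartic invariants. The covariants $\omega(v,-)$, $dq_1$, $dq_2$ are linearly independent at a general point. Otherwise the contact form on $\PP(V)$ would be proportional to $d(q_1/q_2)$ and hence integrable.

The values $\theta(F_0),\dots,\theta(F_5)$ are therefore at least $1,1,2,3,2,2$. Apply Proposition~\ref{prop:bound} with $b=11$ and $a=2$.
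\end{proof}

For $G_0=2.A_6$ we have $V\otimes V'=8a\oplus8b$, and we need one statement about ranks.

\begin{lemma}\label{lem:rank}
Neither $8a$ nor $8b$ contains a non-zero tensor of the form $v\otimes v'$.
\end{lemma}
\begin{proof}
Let $\Pi$ act as $1$ on $8a$ and as $-1$ on $8b$. We have $\End V=1\oplus5b\oplus\mathfrak{sp}(V)$ and $\End V'=1\oplus5a\oplus\mathfrak{sp}(V')$, and both Lie algebras are isomorphic to the representation $10$. Since $\Pi$ is invariant and has trace 0, Schur's lemma gives $\Pi=\lambda\sum_{i=1}^{10}A_i\otimes B_i$. Here $A_i$ and $B_i$ are bases of the two Lie algebras, orthonormal for the Hilbert--Schmidt norm. From $\|\Pi\|^2=16$ we get $|\lambda|^2=8/5$.

For a unit vector $v$ we have $\sum_i|\langle v,A_iv\rangle|^2=1/2$, because this is the squared norm of the symmetric part of $v\otimes Jv$. The same holds for $V'$. For unit vectors $v,v'$, the Cauchy--Schwarz inequality gives $|\langle v\otimes v',\Pi(v\otimes v')\rangle|\leq|\lambda|/2<1$. So $v\otimes v'$ is not an eigenvector of $\Pi$.
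\end{proof}

\begin{prop}\label{prop:16}
For $G_0=2.A_6$, every non-zero homogeneous invariant satisfies $\deg\psi\geq16\ord\psi$.
\end{prop}
\begin{proof}
Table~\ref{tab:a6} gives
\begin{gather*}
S^2=10,\qquad S^3=V\otimes5a=10c\oplus10d,\qquad S^4=5a^{\oplus2}\oplus8a\oplus8b\oplus9,\\
S^5=8c\oplus8d\oplus(10c\oplus10d)^{\oplus2},\qquad V\otimes10c=V\otimes10d=5a\oplus8a\oplus8b\oplus9\oplus10.
\end{gather*}
Moreover, $5b$ occurs once in $S^6$. The representation $V'$ occurs neither in $S^7$ nor in $S^3\otimes5a$, and it occurs once in each of $S^2\otimes10c$ and $S^2\otimes10d$.

Let $N_j$ be the set of $m\in M$ such that $S^j\cdot m$ has zero projection to $M[V']$. Then $V\cdot N_j\subseteq N_{j-1}$. By the above, $M[5a]\subseteq N_3$ and $R_6\subseteq N_1$. Put $F_j=R_j$ for $j\leq3$ and
\begin{align*}
F_4&=R_4+M[5a], & F_5&=R_5+N_2[10c,10d],\\
F_6&=R_6+M[1,5a,9,10]+N_1[8a,8b], & F_7&=M[V,8c,8d,10c,10d].
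\end{align*}
For $j\geq8$ let $F_j$ be the full even or odd part of $M$. The decompositions above show that this filtration is admissible. For the step $V\cdot F_6\subseteq F_7$, note that $V'$ occurs in $V\otimes\chi$ only for $\chi=8a,8b$.

The multiplicity space of $10c$ in $N_2$ is the kernel of a linear map $(10c)^*\to(V')^*$, so it has dimension at least 6. The same holds for $10d$. The multiplicity space of $8a$ in $N_1$ is the kernel of the transpose of the map $V'\to8a$ that sends $v'$ to the projection of $v\otimes v'$. This map is injective by Lemma~\ref{lem:rank}, so the kernel has dimension 4. The same holds for $8b$.

Hence $\theta(F_0),\dots,\theta(F_3)$ are $1,1,2,3$, and
\[\theta(F_4)\geq1+1+10-2,\quad\theta(F_5)\geq1+12-2,\quad\theta(F_6)\geq1+10+10-8-1,\quad\theta(F_7)=8.\]
The sum is at least 48. Apply Proposition~\ref{prop:bound} with $b=48$ and $a=6$.
\end{proof}

\subsection{Invariants vanishing on the mirrors}
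We now use the normalizer of $P$. It acts on the mirror as $\mathsf C_4$ in $W(O_1)$ and as $\mathsf D_6$ in $W(O_3)$, in agreement with the tables in \cite[Sect.~5.2]{RS26}.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item\label{inv:1} The group $2.A_5$ has at least four linearly independent invariants $f$ of degree 12 with $\ord f\geq1$.
\item\label{inv:2} The group $2.S_6$ has non-zero invariants $f$ of degree 18 and $\varphi$ of degree 32 with $\ord f\geq1$ and $\ord\varphi\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{inv:1} By Molien's formula, the invariants of degree 12 form a space of dimension $(455+105+100)/60=11$. Their restrictions to the mirror are binary forms invariant under $\mathsf C_4$. These form a space of dimension 7.

\ref{inv:2} The odd elements of $S_6$ have cycle types $2$, $2^3$, $4$, $3\cdot2$ and $6$, and their numbers are $15,15,90,120,120$. The even parts of the corresponding series $1/\det(1-tg)$ are
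\[(1-t^2)^{-2},\quad(1+t^2)^{-2},\quad(1+t^4)^{-1},\quad(1+t^2+t^4)^{-1},\quad(1-t^2+t^4)^{-1}.\]
Together with Table~\ref{tab:a6}, this gives the dimensions
\begin{align*}
\tfrac1{720}(1330-450+280+280+150-150+120-120)&=2,\\
\tfrac1{720}(6545+765+440+440+90+255+255+90-120-120)&=12
\end{align*}
for the invariants of degrees 18 and 32.

The lift $\tilde s$ of order 3 of $(123)(465)$ is a reflection whose mirror is complementary to that of $s$. We may assume that it acts on $x,y,z,w$ by $1,1,\zeta_3,\zeta_3^{-1}$. Let $g_1,g_2$ be lifts of $(14)(25)(36)$ and $(14)(26)(35)$; both have square $-1$. The element $g_1$ centralizes $s$ and inverts $\tilde s$. So it multiplies $x,y$ by $\pm i,\mp i$, interchanges $z,w$ up to scalars, and negates $zw$. The element $g_2$ acts in the same way with the two planes exchanged.

Expand an invariant in $x,y$, with coefficients that are combinations of monomials $z^pw^q$. Its order is at least 1 if the coefficient of $1$ vanishes. Its order is at least 2 if the coefficients of $1$, $xy$ and $x^3$ vanish. Invariance under $\tilde s$ and $g_2$ restricts $p-q$, and $g_1$ determines the coefficient of $z^qw^p$ from that of $z^pw^q$. This gives the following conditions.
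\begin{itemize}
\item In the coefficient of $1$ we have $12\mid p-q$, and $(zw)^p$ occurs only for even $p$. This gives one condition in degree 18 and three in degree 32.
\item In degree 32, the coefficient of $xy$ has $|p-q|\in\{6,18,30\}$. This gives three conditions.
\item In degree 32, the coefficient of $x^3$ has $|p-q|\in\{3,9,15,21,27\}$. This gives five conditions.
\end{itemize}
Since $2>1$ and $12>11$, the invariants $f$ and $\varphi$ exist.
\end{proof}

\subsection{Hamiltonian vector fields}

\begin{prop}\label{prop:final}
In case \ref{cl:3} of Lemma~\ref{lem:class}, the variety $\PP(V)/G$ is rational.
\end{prop}
\begin{proof}
The group $G$ contains one of the two groups $G_0$ with index at most 2. Let $\alpha$ be the infimum of $\deg\psi/\ord\psi$ over the homogeneous $G_0$-invariants with $\ord\psi>0$.

\textbf{Choice of $\varphi$ and $f$.}
If $G_0=2.A_6$, take $f$ and $\varphi$ from Lemma~\ref{lem:inv}~\ref{inv:2}. By Proposition~\ref{prop:16} we have $\alpha=16$ and $\ord\varphi=2$.

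If $G_0=2.A_5$, then $11\leq\alpha\leq12$ by Proposition~\ref{prop:11} and Lemma~\ref{lem:inv}~\ref{inv:1}. Since $-E$ is ample, the algebra $\bigoplus_mH^0(Y,\cO(-mE))$ is finitely generated, so the infimum is attained. Taking a norm, we find a $G$-invariant $\varphi$ that attains it. Among the invariants of Lemma~\ref{lem:inv}~\ref{inv:1}, choose an eigenvector $f$ of $G/G_0$ such that no power of $f$ is proportional to $\varphi$.

In both cases put $r=\ord\varphi$.

\textbf{An affine chart.}
Let $U\subset Y$ be the open set where $\varphi$ does not vanish as a section of $\cO_Y(-rE)$. It is affine because $-E$ is ample. Its coordinate ring consists of the fractions $\psi/\varphi^m$ with $\ord\psi\geq rm$. So $\CC[U]$ is $G$-stable, and by the choice of $\varphi$ it is \emph{non-negatively} graded.

Suppose that $\CC[U]_0\neq\CC$. Then the fixed locus $F=\Spec\CC[U]_0$ of the scaling action has positive dimension. By Proposition~\ref{prop:Y}, $U$ is smooth at a general point of $F$. The tangent weights there are even and non-negative, and $\omega$ pairs them with sum 2. They are thus $0,0,2,2$. By \cite{BB73}, $U$ is a vector bundle of rank 2 over an open subset of the surface $F$. So $\CC(\PP(V))^{G_0}$ is the function field of the projective line over $\CC(F)$ attached to $\CC[U]_2\otimes_{\CC[F]}\CC(F)$. The group $G/G_0$ has order at most 2 and acts semilinearly on this space, so it preserves a line. Then $\PP(V)/G$ is rational by Lemma~\ref{lem:conic} and Castelnuovo's theorem. From now on we assume $\CC[U]_0=\CC$.

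\textbf{The vector field.}
Let $B$ be the integral closure of $\CC[U]$ in $\CC(U)(\varphi^{1/r})$, and put $\tilde U=\Spec B$. The ring $B$ is graded by non-negative multiples of $1/r$, with $B_0=\CC$. The divisor of $\varphi$ on $U$ is $rE$, so $\tilde U\to U$ is \'etale over the smooth locus. The singular points of $U$ are isolated, hence fixed by scaling. So $\tilde U$ is smooth and symplectic outside its vertex. By normality, $B$ has a Poisson bracket of degree $-2$.

The extension $\Frac B\supseteq\CC(V)^G$ is Galois. Its group $\Gamma$ preserves $B$, the grading and the bracket. The field $\CC(\PP(V))^G$ consists of the $\Gamma$-invariant fractions of degree 0. The function
\[h=f/\varphi^{1/r}\]
lies in $B$, is not constant, and is an eigenvector of $\Gamma$. So $\xi=\{h,-\}$ is a non-zero derivation of $B$ of degree $\deg h-2$, and $\Gamma$ preserves the line $\CC\xi$.

\textbf{The additive case.}
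Suppose that $\delta$ is a non-zero homogeneous locally nilpotent derivation of $B$ with $\delta h=0$, and that $\Gamma$ preserves $\CC\delta$. Let $A=\ker\delta$. Then $\Frac B=(\Frac A)(b)$ for a homogeneous $b$ with $0\neq\delta b\in A$. Let $\tilde\KK$ be the field of fractions of degree 0 of $A$. Since $h\in A$ has positive degree, the field of fractions of degree 0 of $B$ is $\tilde\KK(t)$. Here $t=b^n/a'$, with $a'\in\Frac A$ homogeneous and $n>0$ minimal. The place $t=\infty$ is defined by the degree with respect to $\delta$, so $\Gamma$ preserves it. By Lemma~\ref{lem:conic} and Castelnuovo's theorem, $\PP(V)/G$ is rational.

If $G_0=2.A_5$, then $\deg h=12-\alpha\leq1$. So $\xi$ has negative degree and is locally nilpotent, and we may take $\delta=\xi$.

\textbf{The multiplicative case.}
Let $G_0=2.A_6$. Then $\deg h=2$, and $\Gamma$ sends $h$ to $\pm h$. The derivation $\xi$ preserves the finite-dimensional graded pieces of $B$. The Zariski closure of $\exp(\CC\xi)$ is a non-trivial connected commutative group of graded Poisson automorphisms that fix $h$. Every element of $\Gamma$ acts on this group as the identity or by inversion. If the group contains a copy of $\GG_a$, the additive case applies. Otherwise it contains a 1-dimensional torus $T_1$, which is normalized by $\Gamma$.

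Let $\GG$ be the scaling torus, with Euler field $\xi_0$, and let $\xi_1$ generate $T_1$. The torus $T=\GG T_1$ has dimension 2, since only $T_1$ preserves $\omega$. Put $h_1=\omega(\xi_0,\xi_1)\in B_2$. By Cartan's formula, $dh_1$ is a non-zero multiple of $\omega(\xi_1,-)$, so $h_1\neq0$. The function $h_1$ is semi-invariant under $T\Gamma$. On the affine open set $\tilde U^\circ=\{h_1\neq0\}$ the fields $\xi_0,\xi_1$ are linearly independent. So $T$ has finite stabilizers there, and $\tilde U^\circ/T$ is a good geometric quotient. The form $\omega^2$ has degree $4>\deg h_1$. Proposition~\ref{prop:torus} now shows that $\PP(V)/G$ is rational.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:quat}]
The quotient is the product of the quotients by the irreducible factors. Rank 1 is Castelnuovo's theorem, and rank 2 is Theorem~\ref{thm:main}. By \cite{Coh80}, an irreducible group of higher rank is a complex reflection group, a group $G_n(K,H)$, or one of the seven listed groups. So Proposition~\ref{prop:higher} applies.
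\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noether}]
For $2.A_6$ and $2.S_6$, the space $V$ is a faithful summand of the regular representation. The claim follows from Theorem~\ref{thm:main} and Theorem 90. By a theorem of Plans \cite{Pla09}, for odd $n$ and in characteristic 0, the field of invariants of the regular representation of $2.A_n$ is rational over that of $2.A_{n-1}$. This gives the claim for $2.A_7$.
\end{proof}

\end{document}
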